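\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\B}{\underline{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\act}{\mathscr{A}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title{On Dual Attainment for Stochastic Ballistic Transports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a Lagrangian $L$ and probability measures $\mu_0,\nu_T$ on $\mathbb{R}^d$, the stochastic ballistic transport of Barton and Ghoussoub is
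\[
\B(\mu_0,\nu_T)=\inf\Big\{\E\Big[V\cdot X_0+\int_0^TL(t,X_t,\beta_t)\,dt\Big]\ \Big|\ V\sim\mu_0,\ X_T\sim\nu_T\Big\},
\]
where $dX=\beta\,dt+dW$. They gave a dual formula for compactly supported $\mu_0$. For Lagrangians of subexponential growth, we show that duality holds whenever the marginals have first moments and the cost is finite, and that the dual problem is attained by a classical solution of
\[
\partial_t\phi+\tfrac12\Delta\phi+H(t,x,\nabla\phi)=0 .
\]
When $L$ grows like $|v|^p$, for any $p>1$, we characterize the marginals of finite cost and the optimal processes, and we also prove dual attainment for the problem of Mikami and Thieullen. An example shows that a growth restriction cannot be avoided.
\end{abstract}
\maketitle

\section{Introduction \& Related works}

For the bilinear cost, the Monge--Kantorovich problem reads
\[
\underline W(\mu,\nu):=\inf\{\E[V\cdot Y]\mid V\sim\mu,\ Y\sim\nu\}.
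\]
Brenier's solution \cite{Br} depends on the fact that the dual problem has a maximizer, whose gradient is the optimal map. Bernard and Buffoni \cite{BB} treated costs given by the action of a Lagrangian, where the potentials solve a Hamilton--Jacobi equation. Ghoussoub \cite{G} composed the two costs to obtain ballistic transport.

The stochastic counterpart of the action cost is
\[
\cC(\nu_0,\nu_T):=\inf\Big\{\E\int_0^TL(t,X_t,\beta_t)\,dt\ \Big|\ dX=\beta\,dt+dW,\ X_0\sim\nu_0,\ X_T\sim\nu_T\Big\}.
\]
Mikami and Thieullen \cite{MT} expressed it as a supremum over solutions of
\begin{equation}\label{HJB}\tag{HJB}
\partial_t\phi+\tfrac12\Delta\phi+H(t,x,\nabla\phi)=0,\qquad H(t,x,z):=\sup_v\{z\cdot v-L(t,x,v)\}.
\end{equation}
Their assumptions were later weakened in \cite{TT,Mi}. In \cite{MT,Mi} the optimal drift is described only as an almost everywhere limit along a maximizing sequence.

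Barton and Ghoussoub \cite{BG1} introduced $\B(\mu_0,\nu_T)$. Their main theorem concerns compactly supported $\mu_0$ and the formula
\begin{equation}\label{BGdual}
\B(\mu_0,\nu_T)=\sup_{f\ \mathrm{Lipschitz}}\Big\{\int f\,d\nu_T+\int\widetilde{\phi^f}(0,v)\,d\mu_0(v)\Big\}.
\end{equation}
Here $\phi^f$ solves \eqref{HJB} with final value $f$, and the tilde is the concave Legendre transform. (In \cite{BG1}, $f$ is also required to be concave. This restriction is absent from the later version \cite{BG2}, and it is not valid; see Section \ref{sec:ex}.) They point out three limitations. Their method needs compact support. The supremum need not be attained in their class. Finally, for lack of regularity, they cannot identify the potential that couples $V$ to $X_0$ with the initial value of the potential that drives $X$. We remove all three for Lagrangians of subexponential growth.

Dual attainment is known in related settings. For quadratic $L$, equation \eqref{HJB} linearizes and one has the Schr\"odinger potentials \cite{Le}. Porretta \cite{Po} constructed weak solutions of the planning problem on the torus, for Hamiltonians of quadratic growth and positive $C^1$ marginals. A problem with free end time is treated in \cite{DGKP}.

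The closest general result is that of Beiglb\"ock, Pammer, Riess and Schrott \cite{BPRS} on weak transport costs, a class that includes $\cC$ and $\B$. They prove duality for costs with an integrable minorant. They obtain an integrable maximizer under a continuity condition and an upper bound of the form $a(x)+\int b\,d\rho+\int h(d\rho/d\nu)\,d\nu$. Hasenbichler, Pammer and Thonhauser \cite{HPT} develop infimal convolutions of weak costs and solve the quadratic Schr\"odinger--Bass problem. These results do not give regularity of the potential for a general Lagrangian. Moreover, a bound of the above form ignores the smoothness of densities, which matters when $L$ is superquadratic. In that range we find maximizers whose final value is not a function.

Our proofs rest on two estimates. The first is a Harnack inequality for \eqref{HJB}, which makes maximizing sequences compact. Its proof combines a coupling in the manner of Arnaudon, Thalmaier and Wang \cite{ATW} with an iteration in the manner of Giaquinta and Giusti \cite{GG}. For $H=|z|^q$, related gradient and Li--Yau estimates were obtained from the maximum principle in \cite{SZ,CS}. The second estimate controls the $L^p$ Fisher information of the law of $X_T$, along the heat flow, by the action of $X$. Together with F\"ollmer's time reversal \cite{Fo}, it identifies the integral of the final value of $\phi$ against $\nu_T$.

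\section{Assumptions \& Main Results}

\subsection{Assumptions}
Let $M=\mathbb{R}^d$. The Lagrangian $L:[0,T]\times M\times M\to[0,\infty)$ always satisfies:
\begin{enumerate}[label=(L\arabic*),start=0]
\item $L$ is continuous, $C^1$ in $(x,v)$, and strictly convex in $v$.
\item $\inf_{t,x}L(t,x,v)/|v|\to\infty$ as $|v|\to\infty$, and $\Lambda(r):=\sup_{t,x,|v|\le r}L(t,x,v)$ is finite for every $r$.
\item $|\nabla_xL|\le C(1+L)$.
\end{enumerate}
These follow from (A0), (A1) and (A3) of \cite{BG1}; we do not use (A2) or (A4). They imply that $H$ and $\nabla_zH$ are continuous, and that $H$ is locally Lipschitz in $(x,z)$, uniformly in $t$. For attainment we add one of two growth conditions:
\begin{gather}
|\nabla_vL|\le C(1+L)\quad\text{and}\quad\int_1^\infty\frac{\log(1+\Lambda(r))}{r^2}\,dr<\infty,\tag{G}\label{G}\\
C^{-1}|v|^p-C\le L(t,x,v)\le C(1+|v|^p)\quad\text{for some }1<p<\infty.\tag{G$_p$}\label{Gp}
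\end{gather}
By convexity, \eqref{Gp} implies \eqref{G}. Condition \eqref{G} also allows anisotropic Lagrangians, and growth like $e^{|v|^a}$ with $a<1$.

\subsection{Notation}
We write $\cP_m$ for the probability measures on $M$ with finite $m$-th moment, and $\cW_m$ for the Wasserstein distance. We set $q=p/(p-1)$ and $\jb x=(1+|x|^2)^{1/2}$. The centered Gaussian density of covariance $s\,\mathrm{Id}$ is $\gamma_s$, and
\[
I_p(\rho):=\int|\nabla\log\rho|^p\rho\,dx,\qquad \widetilde\phi(0,v):=\inf_x\{v\cdot x-\phi(0,x)\}.
\]

A \emph{controlled process} is a solution of $dX=\beta\,dt+dW$ on some filtered probability space, where $W$ is a Brownian motion of the filtration and $\beta$ is progressively measurable. Its action is $\act_{s,t}(X):=\E\int_s^tL(r,X_r,\beta_r)\,dr$, and $\act:=\act_{0,T}$. We let $\cA$ be the class of controlled processes with $\E|X_0|<\infty$ and $\act(X)<\infty$.

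A pair $(V,X)$ is \emph{admissible} if $V\sim\mu_0$, $X\in\cA$, $X_T\sim\nu_T$ and $(V\cdot X_0)^+$ is integrable. Then $\B(\mu_0,\nu_T)$ is the infimum of $\E[V\cdot X_0]+\act(X)$ over admissible pairs. The same integrability convention applies to $\underline W$. By Jensen's inequality, the infimum is unchanged if $\beta$ is required to be adapted to $X$, as in \cite{BG1}.

Let $\cH$ be the set of solutions $\phi\in C^{1,2}([0,T)\times M)$ of \eqref{HJB} such that, on each compact interval of times,
\begin{equation}\label{tame}
|\nabla\phi|\le K\big(K\jb x^m-\phi\big)\quad\text{for some }K\ge1,
\end{equation}
with $m=1$. It contains $\phi^f$ for every Lipschitz $f$. Under \eqref{Gp}, we define $\cH_p$ in the same way, with $m=p$ and with $(0,T)$ in place of $[0,T)$.

For $\phi\in\cH$ and $X\in\cA$, the limit $\ell_\phi(X):=\lim_{t\uparrow T}\E\phi(t,X_t)$ exists in $[-\infty,\infty)$ by Lemma \ref{lem:ito} below. We set
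\begin{align*}
\Tr(\phi,\nu_T)&:=\inf\{\ell_\phi(X)\mid X\in\cA,\ X_T\sim\nu_T\},\\
J(\phi)&:=\Tr(\phi,\nu_T)+\int\widetilde\phi(0,v)\,d\mu_0(v).
\end{align*}
If $\B(\mu_0,\nu_T)<\infty$, then $\Tr(\phi^f,\nu_T)=\int f\,d\nu_T$. Thus $J$ extends the functional in \eqref{BGdual}.

\subsection{Main Results}

\begin{theorem}[Dual attainment for $\B$]\label{thm:main}
Assume \eqref{G}. If $\mu_0,\nu_T\in\cP_1$ and $\B(\mu_0,\nu_T)$ is finite, then
\[
\B(\mu_0,\nu_T)=\max_{\phi\in\cH}J(\phi).
\]
\end{theorem}

A single potential then determines both the drift and the initial coupling.

\begin{corollary}[Optimal processes for $\B$]\label{cor:opt}
In Theorem \ref{thm:main}, let $\phi$ be a maximizer. Every minimizer $(V,X)$ satisfies
\begin{gather}
dX=\nabla_zH(t,X,\nabla\phi(t,X))\,dt+dW,\label{sde}\\
X_0\text{ maximizes }x\mapsto\phi(0,x)-V\cdot x\quad\text{a.s.}\label{contact}
\end{gather}
In particular $V=\nabla\phi(0,X_0)$. Moreover:
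\begin{enumerate}[label=\alph*)]
\item If a minimizer exists, then $\phi$ is unique up to an additive constant.
\item If $\mu_0$ is absolutely continuous, there is at most one minimizer in law, and its initial law is absolutely continuous.
\item If $\mu_0$ has compact support, a minimizer exists, and $\nabla\phi^{f_n}\to\nabla\phi$ locally uniformly on $[0,T)\times M$ for every maximizing sequence in \eqref{BGdual}.
\end{enumerate}
\end{corollary}

Under power growth, both the hypothesis and the dual functional become explicit.

\begin{theorem}[Power growth]\label{thm:power}
Assume \eqref{Gp}, and let $\mu_0,\nu_T\in\cP_1$. Then $\B(\mu_0,\nu_T)$ is finite if and only if
\[
\int_0^TI_p(\nu_T*\gamma_s)\,ds<\infty,\qquad\mu_0\in\cP_q,\qquad\underline W(\mu_0,\nu_T)>-\infty .
\]
In that case a minimizer exists, and
\[
\B(\mu_0,\nu_T)=\max_{\phi\in\cH}\Big\{\lim_{t\uparrow T}\int\phi(t,x)\,d\nu_T(x)+\int\widetilde\phi(0,v)\,d\mu_0(v)\Big\}.
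\]
An admissible pair $(V,X)$ and a function $\phi\in\cH$ are both optimal if and only if \eqref{sde} and \eqref{contact} hold.
\end{theorem}

For $p<2$, the limit in $t$ is the integral of a function $\phi(T,\cdot)$. For every $p>2$ this can fail (Section \ref{sec:ex}).

One would like Theorem \ref{thm:main} to hold under the assumptions of \cite{BG1} alone. It does not.

\begin{theorem}[A growth restriction is necessary]\label{thm:counter}
For $d=T=1$, there are a Lagrangian $L(v)$ satisfying (A0)--(A4) of \cite{BG1} and a measure $\nu_T\in\cP_1$ with the following properties. For every $\mu_0\in\cP_1$, the cost $\B(\mu_0,\nu_T)$ is finite and attained, and every admissible pair has $X_0=0$. If $\mu_0$ is not a Dirac mass, no $\phi\in\cH$ has $J(\phi)=\B(\mu_0,\nu_T)$. If $\int|v|\log(1+|v|)\,d\mu_0=\infty$, then $J\equiv-\infty$ on $\cH$.
\end{theorem}

We do not claim that \eqref{G} is the exact threshold. The Lagrangian of Theorem \ref{thm:counter} grows far faster than exponentially, and the intermediate range remains open.

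\subsubsection{Fixed initial law}
The method also applies to the cost of Mikami and Thieullen.

\begin{theorem}[Dual attainment for $\cC$]\label{thm:MT}
Assume \eqref{Gp}. If $\nu_0,\nu_T\in\cP_p$ and $\cC(\nu_0,\nu_T)<\infty$, then
\[
\cC(\nu_0,\nu_T)=\max\Big\{\lim_{t\uparrow T}\int\phi(t,\cdot)\,d\nu_T-\lim_{t\downarrow0}\int\phi(t,\cdot)\,d(\nu_0*\gamma_t)\Big\},
\]
over the $\phi\in\cH_p$ for which both limits are finite. The maximizer is unique up to a constant. A process $X\in\cA$ with marginals $\nu_0,\nu_T$ is optimal if and only if it solves \eqref{sde} on $(0,T)$.
\end{theorem}

\section{Proofs}

We begin with facts that need no growth condition. Given $\phi$ and $X$, put
\[
G_r:=L(r,X_r,\beta_r)+H(r,X_r,\nabla\phi(r,X_r))-\beta_r\cdot\nabla\phi(r,X_r)\ge0 .
\]
We have $G_r=0$ if and only if $\beta_r=\nabla_zH(r,X_r,\nabla\phi(r,X_r))$. This is also equivalent to $\nabla\phi(r,X_r)=\nabla_vL(r,X_r,\beta_r)$.

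\begin{lemma}\label{lem:ito}
Let $\phi\in\cH$ and $m=1$, or $\phi\in\cH_p$ and $m=p$. Let $[s,t]$ lie in the time domain of $\phi$. If $X$ is a controlled process on $[s,t]$ with finite action and $\E|X_s|^m<\infty$, then, in $[-\infty,\infty)$,
\begin{equation}\label{ito}
\E\phi(t,X_t)=\E\phi(s,X_s)+\act_{s,t}(X)-\E\int_s^tG_r\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=2K\jb x^m-\phi$. By \eqref{tame}, $w\ge K\jb x^m$ and $\sigma:=\nabla w/w$ is bounded. Along $X$, It\^o's formula gives
\[
dw=(G-L+R)\,dr+w\,\sigma\cdot dW,\qquad R:=2K\big(\beta\cdot\nabla+\tfrac12\Delta\big)\jb{\cdot}^m .
\]
We have $\E\sup_r|X_r|^m<\infty$ and $\E\int|\beta|^m<\infty$. Hence $R$ is integrable, and $\E\int_s^tR=2K\E[\jb{X_t}^m-\jb{X_s}^m]$. Put $\mathcal E_{r}=\exp(\int_r^t\sigma\cdot dW-\frac12\int_r^t|\sigma|^2)$. Variation of constants gives
\[
w(t,X_t)=\mathcal E_s\,w(s,X_s)+\int_s^t\mathcal E_r\,(G-L+R)_r\,dr .
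\]
Since $\sigma$ is bounded, $\E[\mathcal E_r\mid\mathcal F_r]=1$. Each term is nonnegative or integrable, so we may take expectations.
\end{proof}

Thus $\E\phi(t,X_t)-\act_{0,t}(X)$ is nonincreasing in $t$, and $\ell_\phi(X)$ exists. For an admissible pair, let
\[
D:=V\cdot X_0-\phi(0,X_0)-\widetilde\phi(0,V)\ge0 .
\]
Note that $\widetilde\phi(0,\cdot)\le-\phi(0,0)$. If $J(\phi)>-\infty$, then $\widetilde\phi(0,V)$ and $\phi(0,X_0)$ are integrable, and \eqref{ito} yields
\begin{equation}\label{gap}
\E[V\cdot X_0]+\act(X)=J(\phi)+\big(\ell_\phi(X)-\Tr(\phi,\nu_T)\big)+\E D+\E\int_0^TG_r\,dr .
\end{equation}
The last three terms are nonnegative. So $J\le\B(\mu_0,\nu_T)$ on $\cH$.

We will use the standard interior estimates for $\partial_tu+\frac12\Delta u=g$ \cite{Fr,LSU}, which hold up to $t=0$ because the equation is backward. Local bounds on $u$ and $g$ give local H\"older bounds on $u$ and $\nabla u$. If $g$ is also continuous, and locally H\"older in $x$ uniformly in $t$, then $u\in C^{1,2}$.

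\begin{lemma}\label{lem:value}
For Lipschitz $f$ there is $\phi^f\in\cH$, continuous up to $t=T$ with $\phi^f(T,\cdot)=f$, such that $\nabla\phi^f$ and $\phi^f-f$ are bounded. For this function, \eqref{ito} holds up to $t=T$, and \eqref{sde} has a weak solution with bounded drift from any initial condition.
\end{lemma}

\begin{proof}
The function $H_R=\max_{|v|\le R}\{z\cdot v-L\}$ is globally Lipschitz in $(x,z)$, and bounded at $z=0$. Duhamel's formula and a contraction give a classical solution $u$ of \eqref{HJB} with $H_R$ in place of $H$, with final value $f$ and with $\nabla u$, $u-f$ bounded. By It\^o's formula, $u(s,x)$ is the maximum of $\E f(Z_T)-\act_{s,T}(Z)$ over processes with $Z_s=x$ and $|\beta|\le R$.

Let $Z$ be optimal and $N=\mathrm{Lip}(f)$. Comparison with zero drift gives $\act_{s,T}(Z)\le T\Lambda(0)+N\E\int|\beta|$. By (L1), $\act_{s,T}(Z)$ is then bounded independently of $R,s,x$. Using $Z+y$ as a competitor, (L2) gives
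\[
u(s,x+y)\ge u(s,x)-N|y|-(e^{C|y|}-1)(T+\act_{s,T}(Z)).
\]
So $\nabla u$ is bounded independently of $R$, and for large $R$ the function $u$ solves \eqref{HJB}. The remaining claims follow from dominated convergence and Girsanov's theorem.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $V_n\sim\mu_0$ and $X^n\in\cA$. Suppose that $\sup_n\act(X^n)<\infty$ and that the law of $X^n_T$ tends to $\nu_T$ in $\cW_1$. Then $(X^n_0)$ is uniformly integrable, and a subsequence of $(V_n,X^n)$ converges in law to a pair $(V,X)$ with $X\in\cA$ and $\act(X)\le\liminf\act(X^n)$.
\end{lemma}

\begin{proof}
Put $A^n_t=\int_0^t\beta^n$. By (L1), the $A^n$ are tight in $C([0,T];M)$ and the $A^n_T$ are uniformly integrable. So are the $X_0^n=X_T^n-W^n_T-A_T^n$.

By Skorokhod's theorem, we may assume that a subsequence of $(V_n,X_0^n,W^n,A^n)$ converges almost surely to some $(V,X_0,W,A)$. Independence of increments from the past passes to the limit, so $W$ is a Brownian motion for the filtration of $(X_0,W,A)$. Put $X=X_0+W+A$.

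On each path, along any subsequence of bounded action, $\dot A^n\rightharpoonup\dot A$ in $L^1$ by the Dunford--Pettis theorem. The integral of a continuous nonnegative integrand, convex in $v$, is lower semicontinuous under this convergence \cite{Io}. Fatou's lemma concludes the proof.
\end{proof}

The next proposition is essentially contained in \cite{BG2,MT,Mi}. We include a proof because our assumptions are different.

\begin{prop}[Duality for Lipschitz data]\label{prop:dual}
Let $\nu_T\in\cP_1$. If $\mu_0$ has compact support, then \eqref{BGdual} holds. If $\nu_0\in\cP_1$, then
\[
\cC(\nu_0,\nu_T)=\sup_{f\ \mathrm{Lipschitz}}\Big\{\int f\,d\nu_T-\int\phi^f(0,\cdot)\,d\nu_0\Big\}.
\]
Both primal infima are attained when finite.
\end{prop}

\begin{proof}
Let $|V|\le R$. For $N>R$, define
\[
m_N:=\inf\big\{\E[V\cdot X_0]+\act(X)+N\cW_1(\mathrm{law}(X_T),\nu_T)\ \big|\ V\sim\mu_0,\ X\in\cA\big\}.
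\]
Clearly $m_N\le\B(\mu_0,\nu_T)$. By (L1), the expression in braces is at least $\frac12\act(X)+(N-R)\cW_1-C$. If $\sup_Nm_N<\infty$, Lemma \ref{lem:compact} therefore applies to almost minimizers as $N\to\infty$, and gives an admissible pair of cost at most $\sup_Nm_N$. Hence $m_N\uparrow\B(\mu_0,\nu_T)$, and the infimum is attained when finite.

The penalty is the maximum of $\int f\,d\nu_T-\E f(X_T)$ over $N$-Lipschitz $f$ with $f(0)=0$. These functions form a convex set, compact for locally uniform convergence. The resulting functional is continuous and affine in $f$, and affine under mixtures of pairs $(V,X)$. By Fan's minimax theorem \cite{Fan}, we may exchange the infimum and the maximum. Finally, by Lemma \ref{lem:value},
\begin{align*}
\inf_{V,X}\big\{\E[V\cdot X_0-f(X_T)]+\act(X)\big\}&=\inf_{V,X_0}\E[V\cdot X_0-\phi^f(0,X_0)]\\
&=\int\widetilde{\phi^f}(0,\cdot)\,d\mu_0 .
\end{align*}
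For the last equality, choose $X_0$ optimally among the first $k$ points of a dense sequence, and let $k\to\infty$. This proves \eqref{BGdual}. For $\cC$, omit $V$ and impose $X_0\sim\nu_0$.
\end{proof}

\subsection{Minimizing Ballistic Cost}
Assume \eqref{G}. Adding a constant to $L$ shifts the primal and dual values equally. So we may suppose that
\begin{equation}\label{norm}
L\ge1,\qquad|\nabla_xL|+|\nabla_vL|\le C_0L .
\end{equation}
We put $\kappa=C_0(1+T)$.

\begin{lemma}\label{lem:shift}
Let $\phi=\phi^f$ with $f$ Lipschitz, and let $s<t\le T$. Let $Z$ solve \eqref{sde} with $Z_s=x$, and put $a:=\act_{s,t}(Z)=\E\phi(t,Z_t)-\phi(s,x)$. Then, for all $y$,
\begin{equation}\label{shift}
\phi(s,y)\ge\phi(s,x)-\big(e^{\kappa|x-y|/(t-s)}-1\big)a .
\end{equation}
In particular, $|\nabla\phi(s,x)|\le\kappa a/(t-s)$.
\end{lemma}

\begin{proof}
The process $Y_r=Z_r+\frac{t-r}{t-s}(y-x)$ starts at $y$ and has $Y_t=Z_t$. By \eqref{norm} and Gr\"onwall's lemma, its action is at most $e^{\kappa|x-y|/(t-s)}a$. Apply \eqref{ito} to $Y$.
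\end{proof}

\begin{lemma}\label{lem:hold}
There is $c_d\ge1$ with the following property. For $x\in M$, $\lambda>0$ and $0<\epsilon\le1$, there is a controlled process $Y$ with $Y_0=x$, with drift bounded by $b=c_d\lambda/\epsilon$, and with $\E e^{\lambda|Y_r-x|}\le1+\epsilon$ for all $r$.
\end{lemma}

\begin{proof}
Let $dU=-U\jb U^{-1}dr+dW$ with $U_0=0$. The generator of $U$ maps $e^{\jb u}$ to
\[
\tfrac12e^{\jb u}\big(\Delta\jb u-|\nabla\jb u|^2\big)\le C-\tfrac14e^{\jb u}.
\]
Hence $\sup_r\E e^{|U_r|}\le2^{c_d}$ for some $c_d\ge1$. Take $Y_r=x+b^{-1}U_{b^2r}$. By Jensen's inequality, $\E e^{\lambda|Y_r-x|}\le2^\epsilon\le1+\epsilon$.
\end{proof}

\begin{prop}[Harnack inequality]\label{prop:harnack}
There is a function $\Theta:[0,T)\to\mathbb{R}$, depending only on $L,T,d$, with the following property. If $f$ is Lipschitz and $\phi=\phi^f$ satisfies $\phi(0,\cdot)\le0$, then for $s<t<T$ and all $x,y$,
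\begin{gather}
0\le\Theta(t)-\phi(s,y)\le e^{\kappa|x-y|/(t-s)}\big(\Theta(t)-\phi(s,x)\big),\label{har1}\\
|\nabla\phi(s,x)|\le\frac{\kappa}{t-s}\big(\Theta(t)-\phi(s,x)\big).\label{har2}
\end{gather}
\end{prop}

\begin{proof}
Let $S(t)=\sup_x\phi(t,x)$. Since $\phi-f$ is bounded, $S$ is bounded on $[0,T]$. In Lemma \ref{lem:shift} we have $0\le a\le S(t)-\phi(s,x)$. So it suffices to bound $S(s)$, for each $s<T$, independently of $f$.

Take $Y$ from Lemma \ref{lem:hold}, with $\lambda=\kappa/(t-s)$ and $\epsilon=1$. By \eqref{ito} and \eqref{shift},
\[
0\ge\phi(0,x)\ge\E\phi(s,Y_s)-T\Lambda(b)\ge\phi(s,x)-a-T\Lambda(b).
\]
Using $a\le S(t)-\phi(s,x)$ and maximizing over $x$, we get
\begin{equation}\label{step}
S(s)\le\tfrac12S(t)+\tfrac T2\,\Lambda\Big(\frac{c_d\kappa}{t-s}\Big).
\end{equation}

The function $\Lambda$ is convex, nondecreasing and unbounded. For large $k$, define $r_k\ge1$ by $\Lambda(r_k)=(3/2)^k$. By \eqref{G},
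\[
\sum_k\frac1{r_k}=\int_1^\infty\#\{k:r_k\le r\}\frac{dr}{r^2}\le C\int_1^\infty\frac{\log\Lambda(r)}{r^2}\,dr<\infty .
\]
Choose $k_0$ with $c_d\kappa\sum_{k\ge k_0}r_k^{-1}\le T-s$. Apply \eqref{step} along the times $t_0=s$, $t_{j+1}=t_j+c_d\kappa/r_{k_0+j}$. Since $2^{-j}S(t_j)\to0$, we obtain
\[
S(s)\le T\sum_{j\ge0}2^{-j-1}(3/2)^{k_0+j}=2T(3/2)^{k_0}=:\Theta(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\B=\B(\mu_0,\nu_T)$. By \eqref{gap}, it suffices to find $\phi\in\cH$ with $J(\phi)\ge\B$.

\emph{Step 1: centering.} Let $\bar v$ be the barycenter of $\mu_0$. Replace $V$, $L$, $\phi$ by
\[
V-\bar v,\qquad L-\bar v\cdot v+c,\qquad\phi-\bar v\cdot x+ct .
\]
For large $c$, the new Lagrangian is comparable to $1+L$ and satisfies (L0)--(L2), \eqref{G} and \eqref{norm}. The new class $\cH$ is the image of the old one. Primal costs and $J$ both change by $cT-\bar v\cdot\int y\,d\nu_T$. So we may assume that $\bar v=0$.

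\emph{Step 2: truncation.} Obtain $\mu^n$ from $\mu_0$ by moving the mass in $\{|v|>n\}$ to its barycenter. Then $\mu^n$ is centered and has compact support. Given an admissible pair for $\mu^n$, we may undo this operation by redrawing $V$ independently on the corresponding event. The cost does not change, so $\B\le\B(\mu^n,\nu_T)<\infty$. By Proposition \ref{prop:dual}, there are $\phi_n=\phi^{f_n}$ with
\begin{equation}\label{maxseq}
\int f_n\,d\nu_T+\int\widetilde\phi_n(0,\cdot)\,d\mu^n\ge\B-o(1).
\end{equation}
Since $\mu^n$ is centered, $\int\widetilde\phi_n(0,\cdot)\,d\mu^n\le-\phi_n(0,x)$ for every $x$. So $\phi_n(0,\cdot)$ is bounded above, and we normalize its supremum to be $0$. Then \eqref{maxseq} gives $\int f_n\,d\nu_T\ge\B-o(1)$.

\emph{Step 3: compactness.} Fix $X\in\cA$ with $X_T\sim\nu_T$. By \eqref{ito},
\[
\E\phi_n(s,X_s)\ge\int f_n\,d\nu_T-\act(X)\ge-C .
\]
Take $x=X_s$ in \eqref{har1}, divide by the exponential, take expectations and use Jensen's inequality. This gives
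\[
0\le\Theta(t)-\phi_n(s,y)\le(\Theta(t)+C)\exp\Big(\kappa\,\frac{|y|+\E|X_s|}{t-s}\Big).
\]
Together with \eqref{har2}, this bounds $\phi_n$ and $\nabla\phi_n$ locally on $[0,T)\times M$, uniformly in $n$. By the interior estimates, a subsequence converges locally uniformly, with its gradients, to a classical solution $\phi$ of \eqref{HJB}. The limit satisfies \eqref{har2}, so $\phi\in\cH$.

\emph{Step 4: optimality.} We have $\widetilde\phi_n(0,\cdot)\le-\phi_n(0,0)\le C$ and $\limsup_n\widetilde\phi_n(0,v)\le\widetilde\phi(0,v)$. By Fatou's lemma,
\[
\limsup_n\int\widetilde\phi_n(0,\cdot)\,d\mu^n\le\int\widetilde\phi(0,\cdot)\,d\mu_0 .
\]
Let $X\in\cA$ be any process with $X_T\sim\nu_T$, and let $t<T$. By \eqref{ito}, the upper bound on $\phi_n(t,\cdot)$ and Fatou's lemma,
\[
\limsup_n\int f_n\,d\nu_T\le\E\phi(t,X_t)+\act_{t,T}(X).
\]
Let $t\uparrow T$ and minimize over $X$. With \eqref{maxseq}, this gives $J(\phi)\ge\B$.
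\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:opt}]
For a minimizer, \eqref{gap} forces $G=0$ and $D=0$. These are \eqref{sde} and \eqref{contact}.

a) The drift in \eqref{sde} is locally bounded. By Girsanov's theorem, applied up to exit times from balls, $X_t$ has full support for $0<t<T$. If $\psi$ is another maximizer, then $\nabla\psi=\nabla_vL=\nabla\phi$ along $X$, and hence everywhere by continuity. By \eqref{HJB}, $\psi-\phi$ is constant.

b) By \eqref{contact}, $X_0$ is a supergradient at $V$ of the concave function $\widetilde\phi(0,\cdot)$. This function is finite $\mu_0$-a.e., hence differentiable $\mu_0$-a.e. So the law of $(V,X_0)$ is determined. Equation \eqref{sde} has uniqueness in law, again by Girsanov's theorem, and $V$ is a function of $X_0$. Finally, $\nabla\phi(0,\cdot)$ is $C^1$, so it maps null sets to null sets. Thus $X_0$ cannot charge a null set.

c) A minimizer exists by Proposition \ref{prop:dual}. Steps 2--4 apply to any subsequence of any maximizing sequence, and a) identifies the gradient of the limit.
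\end{proof}

\subsection{Power Growth}
Assume \eqref{Gp} and \eqref{norm}, so that $L$ is comparable to $1+|v|^p$. For a random vector $Z$, put $\sigma_s(Z):=I_p(\mathrm{law}(Z)*\gamma_s)^{1/p}$.

\begin{lemma}\label{lem:fisher}
There is $C=C(p,d)$ such that
\[
\sigma_s(Z)\le Cs^{-1/2},\qquad|\sigma_s(Z)-\sigma_s(Z')|\le Cs^{-1}\|Z-Z'\|_{L^p}.
\]
\end{lemma}

\begin{proof}
By scaling, take $s=1$. Let $\xi$ be an independent standard Gaussian, let $\rho$ be the density of $Y=Z+\xi$, and let $u=\nabla\log\rho$. The first bound follows from $u(Y)=-\E[\xi\mid Y]$.

We next prove the reverse H\"older inequality
\begin{equation}\label{rev}
\int|u|^{pq}\rho\le C\int|u|^p\rho .
\end{equation}
It comes from the convexity of $\log\rho+|y|^2/2$, which is also the basis of the tail estimates in \cite{EL}. Suppose that $|u(y)|\ge8$. Let $y'$ lie in the ball of radius $1/4$ centered at $y+u(y)/(2|u(y)|)$. Then $|y'-y|\le1$ and $u(y)\cdot(y'-y)\ge|u(y)|/4$. Convexity gives
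\[
\log\rho(y')\ge\log\rho(y)+\tfrac14|u(y)|-\tfrac12,\qquad u(y')\cdot(y'-y)\ge\tfrac14|u(y)|-1\ge1 .
\]
In particular $|u(y')|\ge1$. Hence $e^{|u(y)|/4}\rho(y)\le C\int_{B(y,1)}|u|^p\rho$. Integrating over $\{|u|\ge8\}$ proves \eqref{rev}, since $|u|^{pq}\le C|u|^p$ on the complement.

Now let $\zeta=Z'-Z\in L^p$, and define $\rho,u,Y$ from $Z_\theta=Z+\theta\zeta$. Put $I(\theta)=I_p(\rho)>0$. We have
\begin{gather*}
\partial_\theta(|u|^p\rho)=p|u|^{p-2}u\cdot\nabla\partial_\theta\rho-(p-1)|u|^p\partial_\theta\rho,\\
|\partial_\theta\rho(y)|+|\nabla\partial_\theta\rho(y)|\le C\,\E\big[|\zeta|\,(1+|y-Z_\theta|^2)\,\gamma_1(y-Z_\theta)\big].
\end{gather*}
By H\"older's inequality, \eqref{rev}, and the independence of $\zeta$ and $\xi$,
\[
\int|\partial_\theta(|u|^p\rho)|\,dy\le C\,\E\big[(|u|^{p-1}+|u|^p)(Y)\,|\zeta|\,(1+|\xi|^2)\big]\le C\|\zeta\|_{L^p}I(\theta)^{1/q}.
\]
Thus $I$ is absolutely continuous and $|(I^{1/p})'|\le C\|\zeta\|_{L^p}$.
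\end{proof}

\begin{prop}\label{prop:fisher}
If $X\in\cA$, $0<\delta\le t\le T$ and $h>0$, then
\begin{equation}\label{fisher}
\int_0^h\sigma_s(X_t)^p\,ds\le Ch\,\delta^{-p/2}+C\,\E\int_{t-\delta}^t|\beta_r|^p\,dr .
\end{equation}
\end{prop}

\begin{proof}
For $0\le r<r'\le\delta$, we have $\sigma_{s+r'}(X_{t-r'})=\sigma_{s+r}(X_{t-r'}+W_{t-r}-W_{t-r'})$. The last random vector differs from $X_{t-r}$ by $\int_{t-r'}^{t-r}\beta$. Apply Lemma \ref{lem:fisher} on each interval of a partition of $[0,\delta]$, sum, and refine the partition. This gives
\[
\sigma_s(X_t)\le C\delta^{-1/2}+C\int_0^\delta\frac{\|\beta_{t-r}\|_{L^p}}{s+r}\,dr .
\]
The kernel $1/(s+r)$ defines a bounded operator on $L^p(0,\infty)$, by Hilbert's inequality \cite[Theorem 316]{HLP}.
\end{proof}

We recall the time reversal of the heat flow \cite{Fo}. Let $Z\sim\nu\in\cP_1$, and let $W'$ be an independent Brownian motion. In its own filtration, $(Z+W'_{t-r})_{r\in[t-h,t]}$ is a controlled process with drift $\nabla\log(\nu*\gamma_{t-r})$. It takes $\nu*\gamma_h$ to $\nu$, with action at most
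\begin{equation}\label{follmer}
Ch+C\int_0^h\sigma_s(Z)^p\,ds .
\end{equation}

\begin{prop}[Final trace]\label{prop:trace}
Let $X\in\cA$ and $X_T\sim\nu_T$. Let $\phi\in\cH$, or let $\phi\in\cH_p$ and $X_0\in L^p$. Then
\[
\ell_\phi(X)=\lim_{t\uparrow T}\int\phi(t,\cdot)\,d\nu_T .
\]
\end{prop}

\begin{proof}
Put $g(\tau)=\int\phi(T-\tau,\cdot)\,d\nu_T$. Applying \eqref{ito} to $r\mapsto X_{r+\tau}$ on $[s,T-\tau]$ gives
\[
g(\tau)\le\E\phi(s,X_{s+\tau})+C\,\E\int_s^T(1+|\beta_r|^p)\,dr .
\]
Let $\tau\downarrow0$, using Fatou's lemma and $\phi(s,x)\le K\jb x^m$. Then let $s\uparrow T$. We get $\limsup_{\tau\downarrow0}g(\tau)\le\ell_\phi(X)$.

For the converse, fix $t\in(T-\tau/2,T)$ and put $h=(t-T+\tau)/2$, so that $\tau/4<h<\tau/2$. We move from $\nu_T$ at time $T-\tau$ to the law of $X_t$ at time $t$, in two stages of length $h$. First, place $(X_t,X_T)$ in the initial $\sigma$-field of a new Brownian motion, start at $X_T$, and use the constant drift $(X_t-X_T)/h$. This reaches $\mathrm{law}(X_t)*\gamma_h$. Then reverse the heat flow. Apply \eqref{ito} to each stage. By \eqref{follmer} and \eqref{fisher},
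\[
\E\phi(t,X_t)\le g(\tau)+C\tau^{1-p}\E|X_T-X_t|^p+C\tau(1+\delta^{-p/2})+C\,\E\int_{t-\delta}^t|\beta_r|^p\,dr .
\]
Let $t\uparrow T$, then $\tau\downarrow0$, then $\delta\downarrow0$. We get $\ell_\phi(X)\le\liminf_{\tau\downarrow0}g(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
We have $\B<\infty$ if and only if some $X\in\cA$ has $X_T\sim\nu_T$, since $V$ can be chosen independent of $X$. By \eqref{fisher} and \eqref{follmer}, this is equivalent to the condition on $I_p$. Assume it, and fix such a process $X^*$.

Suppose that $\mu_0\in\cP_q$ and $\underline W(\mu_0,\nu_T)>-\infty$. Since $\|X_T-X_0\|_{L^p}\le C(1+\act(X)^{1/p})$, every admissible pair has cost at least $\underline W(\mu_0,\nu_T)-C(1+\act(X)^{1/p})+\act(X)$. So $\B$ is finite.

Conversely, suppose that $\B$ is finite. Take $V$ independent of $X^*$ and $\mathcal F_0$-measurable, and put $U=\epsilon|V|^{q-2}V\mathbf 1_{\{|V|\le R\}}$. The pair $(V,X^*_t-(T-t)U)$ is admissible, so
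\[
\B\le C-(T\epsilon-C\epsilon^p)\,\E[|V|^q;\,|V|\le R].
\]
Fixing a small $\epsilon$ and letting $R\to\infty$ shows that $\mu_0\in\cP_q$.

Now let $\phi$ be a maximizer from Theorem \ref{thm:main}. For every $v$,
\[
v\cdot X_T^*\ge\widetilde\phi(0,v)-|v|^q+\phi(0,X_0^*)-|X_T^*-X_0^*|^p .
\]
Conditioning on $X_T^*$ gives $g_0\in L^1(\mu_0)$ and $g_1\in L^1(\nu_T)$ such that $v\cdot y\ge g_0(v)+g_1(y)$ for all $v$ and $\nu_T$-a.e. $y$. Thus $\underline W(\mu_0,\nu_T)>-\infty$. Moreover, every admissible pair satisfies
\[
V\cdot X_0\ge g_0(V)+g_1(X_T)-|V|\,|X_T-X_0| .
\]
Along a minimizing sequence, the action is therefore bounded. The negative parts of $V\cdot X_0$ are uniformly integrable, because $V$ has a fixed law in $\cP_q$ and $X_T-X_0$ is bounded in $L^p$. Lemma \ref{lem:compact} and Fatou's lemma yield a minimizer.

By Proposition \ref{prop:trace}, $\ell_\phi(X)=\Tr(\phi,\nu_T)=\lim_{t\uparrow T}\int\phi(t,\cdot)\,d\nu_T$ for every $\phi\in\cH$ and every admissible pair. This gives the dual formula. If \eqref{sde} and \eqref{contact} hold, then $D=G=0$, and by \eqref{ito} the cost of $(V,X)$ equals $J(\phi)$. So both are optimal. The converse is Corollary \ref{cor:opt}.
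\end{proof}

\subsection{Fixed Initial Law}
Here $\phi(0,\cdot)$ is controlled only on average, so we need a weighted Harnack inequality.

\begin{prop}\label{prop:weighted}
Let $\nu_0\in\cP_p$. The functions $\phi=\phi^f$, with $f$ Lipschitz and $\int\phi(0,\cdot)\,d\nu_0=0$, satisfy \eqref{tame} with $m=p$ on each compact subinterval of $(0,T)$, with a constant independent of $f$.
\end{prop}

\begin{proof}
Fix $s_0>0$, let $s_0\le s<t\le T$, and put $\delta=t-s$. For a constant $K$ to be chosen, let $S(t)=\sup_x(\phi(t,x)-K\jb x^p)^+$, which is bounded on $[0,T]$. In Lemma \ref{lem:shift} we have $\E\jb{Z_t}^p\le C_1(\jb x^p+\delta^{p-1}a)$, with $C_1\ge1$. If $2KC_1\delta^{p-1}\le1$, the identity $a=\E\phi(t,Z_t)-\phi(s,x)$ therefore gives
\begin{equation}\label{abound}
a\le2\big(S(t)+KC_1\jb x^p-\phi(s,x)\big).
\end{equation}

Take $Y$ from Lemma \ref{lem:hold}, with $\lambda=\kappa/\delta$ and $\epsilon=2^{-p-2}/C_1$. Let $\zeta\sim\nu_0$ be $\mathcal F_0$-measurable. The process $Y_r+(1-r/s)(\zeta-x)$ goes from $\zeta$ to $Y_s$. Its action is at most $C_2(b^p+\jb x^p)$, where $C_2$ depends only on $L,T,s_0,\nu_0$. By \eqref{ito} and \eqref{shift},
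\[
0\ge\phi(s,x)-\epsilon a-C_2(b^p+\jb x^p).
\]
Choose $K=2C_2$, and insert \eqref{abound} at the points where $\phi(s,x)\ge0$. We find
\[
S(s)\le2^{-p-1}S(t)+C\delta^{-p}.
\]
Iterating with steps $\delta,\delta/2,\delta/4,\dots$ gives $S(s)\le2C\delta^{-p}$ whenever $2\delta\le T-s$ and $2KC_1\delta^{p-1}\le1$. The claim now follows from \eqref{abound} and $|\nabla\phi(s,x)|\le\kappa a/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MT}]
Let $\phi\in\cH_p$, and let $X,X'\in\cA$ both have initial law $\nu_0$. By \eqref{ito}, $\lim_{s\downarrow0}\E\phi(s,X_s)$ exists in $[-\infty,\infty]$. We claim that it is the same for $X'$.

On an extension of the space of $X'$, choose an $\mathcal F_s$-measurable $\zeta$ with the law of $X_s$, optimally coupled to $X_s'$. Then $\|\zeta-X'_s\|_{L^p}\to0$ as $s\downarrow0$. Apply \eqref{ito} to $X'_r+\frac{t-r}{t-s}(\zeta-X_s')$ on $[s,t]$, and let $s\downarrow0$. We get
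\[
\E\phi(t,X_t')\le\lim_{s\downarrow0}\E\phi(s,X_s)+C\act_{0,t}(X').
\]
Letting $t\downarrow0$ and exchanging $X$ and $X'$ proves the claim. Taking $X'$ with zero drift identifies the common value as $\lim_{t\downarrow0}\int\phi(t,\cdot)\,d(\nu_0*\gamma_t)$.

Let $J_0(\phi)$ be the dual functional of the theorem. By the claim, Proposition \ref{prop:trace} and \eqref{ito}, every $X\in\cA$ with marginals $\nu_0,\nu_T$ satisfies
\begin{equation}\label{gap2}
\act(X)=J_0(\phi)+\E\int_0^TG_r\,dr .
\end{equation}

Fix such an $X$. By Proposition \ref{prop:dual}, there are $\phi_n=\phi^{f_n}$ with $\int\phi_n(0,\cdot)\,d\nu_0=0$ and $\int f_n\,d\nu_T\to\cC(\nu_0,\nu_T)$. Apply \eqref{ito} to $X_r+\frac{T-r}{T-s}(x-X_s)$ on $[s,T]$. This gives $\phi_n(s,x)\ge-C\jb x^p$ on compact subintervals of $(0,T)$. With Proposition \ref{prop:weighted} and the interior estimates, a subsequence converges to some $\phi\in\cH_p$, and it is dominated by $C\jb x^p$ on such intervals. Passing to the limit in \eqref{ito}, we obtain
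\[
\int\phi(t,\cdot)\,d(\nu_0*\gamma_t)\le t\Lambda(0),\qquad\E\phi(t,X_t)+\act_{t,T}(X)\ge\cC(\nu_0,\nu_T).
\]
By the monotonicity in \eqref{ito}, both limits in $J_0(\phi)$ are finite, and $J_0(\phi)\ge\cC(\nu_0,\nu_T)$. Now \eqref{gap2} gives equality and the characterization of optimal processes. A minimizer exists by Proposition \ref{prop:dual}, so uniqueness follows as in Corollary \ref{cor:opt} a).
\end{proof}

\subsection{Examples}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
For $k\ge1$, let $\psi_k$ be smooth and convex, with $\psi_k=0$ on $(-\infty,k]$ and $\psi_k(r)\ge(r-k-1/k)^+$. Put
\[
L(v)=1+v^2+\sum_{k\ge1}e^{R_k^2}\,\psi_k(|v|),\qquad R_k=k^2a_k .
\]
The value $L(k)$ involves only $a_1,\dots,a_{k-1}$. Starting from $a_0=0$, we may thus choose $a_k\ge a_{k-1}+1$ recursively, so that $L(k)\,\PP(|W_1|\ge a_k-1)\le2^{-k}$. This Lagrangian is smooth and independent of $(t,x)$, with $L''\ge2$. So it satisfies (A0)--(A4) of \cite{BG1}.

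Let $h$ be the odd function equal to $k$ on $[a_k,a_{k+1}-1]$ for each $k\ge0$, and affine in between. Then $0\le h'\le1$. Let $dX=-h(X)\,dt+dW$ with $X_0=0$, and let $\nu_T$ be the law of $X_1$. Put $U(x)=\int_0^xh\ge0$. By It\^o's formula, the Girsanov density of $X$ on $[0,t]$ is
\[
\exp\Big(-U(W_t)+\tfrac12\int_0^t(h'-h^2)(W_r)\,dr\Big)\le e^{1/2}e^{-U(W_t)}.
\]
So $X_t$ has density at most $e^{1/2}e^{-U}\gamma_t$, and $\act(X)\le1+e^{1/2}\sum_k2^{-k}<\infty$. Since $U(y)\ge k(y-a_k)$, we also have
\begin{equation}\label{thin}
\nu_T\big((R_k,\infty)\big)\le\exp\big(-\tfrac12R_k^2-kR_k+o(R_k)\big).
\end{equation}

Let $X'\in\cA$ have final law $\nu_T$, and suppose that $\eta:=\PP(X_0'\ge4\epsilon)>0$ for some $\epsilon>0$. Put $E_k=\int_0^1(|\beta'_t|-k-1/k)^+dt$. Then $\E E_k\le e^{-R_k^2}\act(X')$, and $X_1'\ge X_0'+W_1-k-1/k-E_k$. For $k\ge1/\epsilon$, it follows that
\begin{align*}
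\nu_T\big((R_k,\infty)\big)&\ge\eta\,\PP(W_1>R_k+k-2\epsilon)-\epsilon^{-1}e^{-R_k^2}\act(X')\\
&=\exp\big(-\tfrac12R_k^2-kR_k+2\epsilon R_k+o(R_k)\big),
\end{align*}
where we used $R_k\ge k^3$. This contradicts \eqref{thin}. By symmetry, $X_0'=0$ almost surely.

Hence $\B(\mu_0,\nu_T)=\cC(\delta_0,\nu_T)$ for every $\mu_0\in\cP_1$, and this value is finite and attained. If $J(\phi)=\B(\mu_0,\nu_T)$, then \eqref{gap} forces $V=\nabla\phi(0,0)$, so $\mu_0$ is a Dirac mass.

Finally, for $\phi\in\cH$, the bound on $\nabla w/w$ in Lemma \ref{lem:ito} gives $\phi(0,x)\ge-Ce^{C|x|}$. Therefore $\widetilde\phi(0,v)\le-C^{-1}|v|\log|v|+C|v|$ for $|v|\ge1$, which proves the last assertion.
\end{proof}

\begin{remark}[The final value of a maximizer]
Assume \eqref{Gp} with $p<2$. A Brownian bridge from $(s,x)$ to $(t,x)$ has action at most $C(t-s)^{1-p/2}$. So every $\phi\in\cH$ satisfies $\phi(t,x)\le\phi(s,x)+C(t-s)^{1-p/2}$ for $s<t$. Hence $f=\lim_{t\uparrow T}\phi(t,\cdot)$ exists pointwise in $[-\infty,\infty)$. The same inequality and Fatou's lemma give $\lim_{t\uparrow T}\int\phi(t,\cdot)\,d\nu_T=\int f\,d\nu_T$.

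Now let $p>2$, $d=1$ and $L=|v|^p/p$, so that $H=|z|^q/q$ with $q<2$. The distribution $g=\sum_{k\ge1}\cos(2^kx)$ is not a locally integrable function, by the Riemann--Lebesgue lemma. It satisfies $\|\partial_x(g*\gamma_\tau)\|_\infty\le C\tau^{-1/2}$. Consider the map
\[
u\mapsto g*\gamma_\tau+\int_0^\tau H(\partial_xu(r,\cdot))*\gamma_{\tau-r}\,dr
\]
on $2\pi$-periodic functions of $x$, with the seminorm $\sup_{\tau\le T}\tau^{1/2}\|\partial_xu(\tau,\cdot)\|_\infty$. Since $\int_0^\tau(\tau-r)^{-1/2}r^{-q/2}dr=C\tau^{-1/2}\tau^{1-q/2}$, it is a contraction of a ball when $T$ is small. Its fixed point gives $\phi(t,\cdot)=u(T-t,\cdot)$ in $\cH$, and $\phi(t,\cdot)\to g$ in distributions as $t\uparrow T$.

Start \eqref{sde} at a maximum point of $\phi(0,\cdot)$. Its action is at most $C\int_0^T(T-t)^{-q/2}dt<\infty$. Let $\nu_T$ be its final law, and let $\mu_0=\delta_0$. By Theorem \ref{thm:power} and Corollary \ref{cor:opt}, $\phi$ is the only maximizer up to a constant. Its final value is not a function.
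\end{remark}

\begin{remark}[Concave final data do not suffice]
Let $d=T=1$, $L=1+v^2/2$ and $\mu_0=\delta_0$. Let $\nu_T$ be the law of $\xi+\operatorname{sign}\xi$, where $\xi$ is a standard Gaussian. For concave Lipschitz $f$, symmetry gives
\[
\int f\,d\nu_T\le\E f(\xi)\le\phi^f(0,0)+1\le1-\widetilde{\phi^f}(0,0).
\]
So the supremum in \eqref{BGdual} over concave $f$ is at most $1$. On the other hand, $\B(\delta_0,\nu_T)$ is finite, because $\nu_T$ has finite entropy relative to $\gamma_1$, and it is attained by Proposition \ref{prop:dual}. It exceeds $1$, because a process with zero drift charges $(-1,1)$ at time $1$, while $\nu_T$ does not.
\end{remark}

\end{document}
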